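# One multiplier proves scattering for the quintic wave equation with variable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looi and Tohaneanu proved that finite-energy solutions of the defocusing quintic wave equation scatter on certain small, time-dependent, asymptotically flat perturbations of Minkowski space. We give a shorter proof. One multiplier inequality on the slab $[0,T]\times\mathbb R^3$ gives local energy decay for one choice of weight, and decay of the $L^6$ norm for another. The proof uses no flux through light cones, no null frames and no finite speed of propagation. It also shows that the extra decay of the metric near the light cone, assumed in the original theorem, is unnecessary.

## 1. Introduction

### Setting

Write $r=|x|$, $\rho=1+r$, $\partial=(\partial_t,\nabla)$ and $u_\alpha=\partial_\alpha u$. Repeated Greek indices are summed from $0$ to $3$. Let $g^{\alpha\beta}=m^{\alpha\beta}+h^{\alpha\beta}(t,x)$ be real and symmetric, where $m=\operatorname{diag}(-1,1,1,1)$. We study

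$$
Pu=u^5\quad\text{on }(0,\infty)\times\mathbb R^3,\qquad P=\partial_\alpha g^{\alpha\beta}\partial_\beta. \tag{1}
$$

A *global strong solution* is a real distributional solution with

$$
(u,u_t)\in C([0,\infty);\dot H^1\times L^2),\qquad u\in L^5([0,T];L^{10})\ \text{ for all }T<\infty .
$$

It *scatters* if there is a finite-energy solution $v$ of $Pv=0$ with $\|\partial(u-v)(t)\|_{L^2}\to0$ as $t\to\infty$. As in [LT], the subject is the long-time behaviour of such a solution. Existence and uniqueness are taken there from [IM, ZL], and play no role in our argument.

Define the energy density, the energy and the local energy density by

$$
e=\tfrac12|\partial u|^2+\tfrac16u^6,\qquad E(t)=\int e(t,x)\,dx,\qquad \ell=\rho^{-1-\gamma}\big(e+\rho^{-2}u^2\big).
$$

Our hypotheses are

$$
g\in C^1,\qquad |h|+\rho|\partial h|\le\epsilon\rho^{-\gamma}, \tag{H1}
$$

$$
g\in C^2,\qquad |\partial^2h|\le\epsilon\rho^{-2-\gamma}. \tag{H2}
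$$

Decreasing $\gamma$ weakens them, so we assume $0<\gamma\le1$. Throughout, $C$ denotes an absolute constant.

**Theorem.** There is $\epsilon_0(\gamma)>0$ such that the following holds for $\epsilon\le\epsilon_0$ and every global strong solution $u$ of (1).

**(i)** Under (H1), the energy is bounded, $\ell\in L^1([0,\infty)\times\mathbb R^3)$, and $\|u(t)\|_{L^6}\to0$ as $t\to\infty$.

**(ii)** Under (H1) and (H2), $u\in L^5([0,\infty);L^{10})$ and $u$ scatters.

### Earlier work

In Minkowski space, Bahouri and Shatah [BS] proved $L^6$ decay by integrating the scaling identity over a light cone. Bahouri and Gérard [BG] deduced scattering using Strichartz estimates.

Looi and Tohaneanu [LT, Theorems 1.1 and 6.1] extended this method to (1). Their hypotheses for $L^6$ decay and for scattering are those of (i) and (ii) respectively, together with

$$
|h|\lesssim\epsilon\frac{\langle t-r\rangle^{1/2}}{\langle x\rangle^\gamma\langle t+r\rangle^{1/2}},\qquad
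|h^{\underline L\underline L}|\lesssim\epsilon\frac{\langle t-r\rangle}{\langle x\rangle^\gamma\langle t+r\rangle},\qquad \underline L=\partial_r-\partial_t. \tag{2}
$$

Theirs is the only proof of this theorem that I know of. Dodson and Looi [DL] obtained an explicit spacetime bound by an interaction Morawetz estimate. They keep (2), and assume in addition, among other things, $|h|\le\langle x\rangle^{-3-\delta}$ and an a priori $\dot H^5\times\dot H^4$ bound on the solution. Lafontaine and Laurent [LL] treat the related problem outside weakly trapping obstacles by concentration-compactness.

### What is new

The proof of $L^6$ decay in [LT] has five stages:

1. a multiplier computation giving local energy decay;
2. the selection of a good light cone by averaging;
3. an estimate for the exterior energy and the flux through that cone, using a null decomposition of $h$;
4. the scaling identity inside the cone, with four further estimates on its boundary;
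5. a limiting argument in three parameters.

We carry out only the first computation, but leave the scale of the multiplier and the coefficient of $\partial_t$ free. Stages 2–5 are then replaced by one substitution and dominated convergence. The multiplier is

$$
b(\max(t,r))\,u_t+b(r)\Big(u_r+\frac ur\Big),\qquad b(r)=1-\Big(1+\frac rT\Big)^{-\gamma}.
$$

Its radial part dissipates at least $b'(r)e$. The variable coefficient of $u_t$ costs at most $b'(\max(t,r))e$, which is no larger because $b$ is concave. That coefficient is bounded below at time $T$, yet it tends to zero at each fixed point as $T\to\infty$. So the potential energy at time $T$ is controlled by quantities that vanish in the limit.

In [LT], conditions (2) serve to control integrals over the cone. We have no such integrals, so the Theorem contains both parts of their result and drops (2). For example, it covers the static tails $h^{00}=c\langle x\rangle^{-\sigma}$, with $0<\sigma\le1$, $c\neq0$ small and all other entries zero. These violate (2) for every $\gamma>0$.

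### Credit and tools

Concave radial multipliers for local energy decay go back to Morawetz [M], Sterbenz and Rodnianski [St], and Metcalfe and Sogge [MS]. In the region $r>t$ our multiplier is of the outgoing type used by Dafermos and Rodnianski [DR].

In Minkowski space, Li and Shen [LS, §§3.2 and 4] derive decay of the potential energy from the Morawetz identity of Perthame and Vega [PV] at scale $R=T$. The first term on the right of (12) below already appears there. They use conservation of energy and propagation at unit speed. Neither holds for (1), and the weight $b(\max(t,r))$ replaces both.

Part (i) uses only the Hardy and Sobolev inequalities and Friedrichs' lemma on mollifiers. Part (ii) is the standard argument of [BG]. It uses the linear Strichartz estimate of Metcalfe and Tataru [MT], on which [LT] also relies. No result of [LT] is used.

## 2. The multiplier inequality

For $R\ge1$ put

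$$
b(r)=1-(1+r/R)^{-\gamma},\qquad q(r)=b(r)/r .
$$

The function $b$ is increasing and concave, with $b(0)=0$. Since $\gamma\le1$, we have $b\le r/(R+r)$. We will use

$$
b\le\min(1,r/R),\qquad b\rho^{-\gamma}\le R^{-\gamma},\qquad 0\le b'\le q\le\frac1{R+r},\qquad |q'|\le\frac{2q}\rho . \tag{3}
$$

The second bound follows from the first, since $\min(1,s)\le s^\gamma$. Concavity gives $b'\le q$. For the last bound, differentiate $q(r)=\int_0^1b'(sr)\,ds$ and use

$$
s|b''(sr)|=\frac{(1+\gamma)s}{R+sr}\,b'(sr)\le\frac2\rho\,b'(sr).
$$

Also $\Delta q=b''/r$ on $\mathbb R^3$. There is no point mass at the origin, because $\nabla q$ is bounded.

**Lemma.** Assume (H1), with $\epsilon$ smaller than an absolute constant. Let $a(t,x)$ be a Lipschitz function such that

$$
b\le a\le2,\qquad |a_t|+|\nabla a|\le b'\quad\text{a.e.} \tag{4}
$$

Then every global strong solution satisfies, for all $T>0$,

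$$
\begin{aligned}
&\int_{t=T}\Big[\frac{a-b}4|\partial u|^2+\frac a6u^6\Big]dx
+\int_0^T\!\!\int\Big[\big(b'-|a_t|-|\nabla a|\big)e+\frac{|b''|}{2r}u^2\Big]dx\,dt\\
&\qquad\le2\int_{t=0}ae\,dx+C\epsilon R^{-\gamma}\big(E(0)+E(T)\big)+C\epsilon\int_0^T\!\!\int\big(a+R^{-1}\big)\ell\,dx\,dt .
\end{aligned} \tag{5}
$$

**Proof.** *Step 1: the identity.* Let $X=(a,qx)$, and set

$$
Zu=X^\mu u_\mu+qu=au_t+b\Big(u_r+\frac ur\Big),\qquad
\mathcal L=\tfrac12g^{\alpha\beta}u_\alpha u_\beta+\tfrac16u^6,
$$

$$
J^\alpha=X^\alpha\mathcal L-g^{\alpha\beta}u_\beta\,Zu+\tfrac12u^2m^{\alpha\beta}\partial_\beta q .
$$

Note that $\partial_\alpha X^\alpha=a_t+b'+2q$. For any smooth function $u$, the product rule gives

$$
\partial_\alpha J^\alpha=K-(Pu-u^5)Zu, \tag{6}
$$

where

$$
\begin{aligned}
K={}&(a_t+b')\mathcal L-g^{\alpha\beta}(\partial_\alpha X^\mu)u_\beta u_\mu-\tfrac23qu^6+\frac{b''}{2r}u^2\\
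&+\tfrac12(X^\mu\partial_\mu h^{\alpha\beta})u_\alpha u_\beta-h^{\alpha\beta}(\partial_\alpha q)\,u\,u_\beta .
\end{aligned}
$$

Here the two terms $\pm g^{\alpha\beta}u_\beta X^\mu\partial_\alpha u_\mu$ have cancelled, and we used $2q\mathcal L-q(g^{\alpha\beta}u_\alpha u_\beta+u^6)=-\frac23qu^6$. For a solution of (1), integration gives

$$
\int_{t=T}J^0\,dx-\int_{t=0}J^0\,dx=\int_0^T\!\!\int K\,dx\,dt. \tag{7}
$$

Step 4 justifies (7) for strong solutions.

*Step 2: the spacetime term.* Let $K_0$ and $\mathcal L_0$ be the expressions $K$ and $\mathcal L$ with $h$ replaced by $0$. We have

$$
\mathcal L_0=e-u_t^2=-e+|\nabla u|^2+\tfrac13u^6,
$$

$$
m^{\alpha\beta}(\partial_\alpha X^\mu)u_\beta u_\mu=-a_tu_t^2+u_t\nabla a\cdot\nabla u+q|\nabla u|^2+(b'-q)u_r^2 .
$$

Use the first form of $\mathcal L_0$ with $a_t$ and the second with $b'$. This gives

$$
K_0=a_te-u_t\nabla a\cdot\nabla u-b'e-(q-b')\big(|\nabla u|^2-u_r^2\big)-\frac{2q-b'}3u^6+\frac{b''}{2r}u^2 .
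$$

Since $q\ge b'\ge0$, $b''\le0$ and $|u_t||\nabla u|\le e$,

$$
-K_0\ge\big(b'-|a_t|-|\nabla a|\big)e+\frac{|b''|}{2r}u^2 . \tag{8}
$$

By (3) and (4),

$$
|X|\le2a,\qquad |\partial X|\le Cq,\qquad |\nabla q|\le 2q/\rho,\qquad \rho q=b+q\le a+R^{-1}.
$$

Hence (H1) gives

$$
|K-K_0|\le C\epsilon\rho^{-\gamma}\Big[\Big(q+\frac a\rho\Big)|\partial u|^2+q\,|\partial u|\frac{|u|}\rho\Big]\le C\epsilon\big(a+R^{-1}\big)\ell . \tag{9}
$$

*Step 3: the time slices.* Put $w=u_r+u/r$. Then

$$
J^0=ae+bu_tw+D,\qquad D=\tfrac12ah^{\alpha\beta}u_\alpha u_\beta-h^{0\beta}u_\beta Zu .
$$

Since $w^2=u_r^2+r^{-2}\partial_r(ru^2)$, integration by parts gives

$$
\int bw^2\,dx=\int bu_r^2\,dx-\int\frac{b'}ru^2\,dx\le\int bu_r^2\,dx .
$$

This extends from $C_c^\infty$ to $\dot H^1$ by Hardy's inequality $\|u/r\|_{L^2}\le2\|\nabla u\|_{L^2}$. Consequently

$$
\Big|\int bu_tw\,dx\Big|\le\frac12\int b|\partial u|^2\,dx .
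$$

Next, $|D|\le C\epsilon\rho^{-\gamma}\big(a|\partial u|^2+bu^2/r^2\big)$. Write $a=(a-b)+b$, and use $b\rho^{-\gamma}\le R^{-\gamma}$ and Hardy's inequality. For small $\epsilon$ we get

$$
\int|D|\,dx\le\frac14\int(a-b)|\partial u|^2\,dx+C\epsilon R^{-\gamma}E(t).
$$

Thus, at every time $t$,

$$
\int\Big[\frac{a-b}4|\partial u|^2+\frac a6u^6\Big]dx-C\epsilon R^{-\gamma}E(t)\le\int J^0\,dx\le2\int ae\,dx+C\epsilon R^{-\gamma}E(t). \tag{10}
$$

Inserting (8), (9) and (10) into (7) gives (5).

*Step 4: justification of (7).* Write $f^\delta$ for the convolution of $f$ with a standard spacetime mollifier. Friedrichs' lemma [F] states that if $k$ is bounded and Lipschitz and $f\in L^2$, then $\partial_\alpha\big(kf^\delta-(kf)^\delta\big)\to0$ in $L^2$ as $\delta\to0$.

Fix $I=[s,T]$ with $s>0$. Then $\partial u^\delta\to\partial u$ in $C(I;L^2)$, and $u^\delta\to u$ in $L^5(I;L^{10})$. Friedrichs' lemma, applied locally in time with $k=g^{\alpha\beta}$ and $f=u_\beta$, gives $Pu^\delta-(u^5)^\delta\to0$ in $L^2(I\times\mathbb R^3)$. Both $(u^5)^\delta$ and $(u^\delta)^5$ tend to $u^5$ in $L^1(I;L^2)$. Therefore

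$$
Pu^\delta-(u^\delta)^5\to0\quad\text{in }L^1(I;L^2),
$$

while $Zu^\delta$ stays bounded in $L^\infty(I;L^2)$.

Integrate (6) for $u^\delta$ over $I\times\mathbb R^3$. Every term of $J$ and $K$ is bounded by $C(e+u^2/r^2)$, which is integrable, so spatial infinity contributes nothing. By the Hardy and Sobolev inequalities, the spatial integrals of $J^0$ and $K$ converge uniformly on $I$ as $\delta\to0$. Letting $\delta\to0$ and then $s\to0$ proves (7). ∎

## 3. Proof of part (i)

We apply the Lemma twice.

**First choice: $R=1$ and $a=2$.** Here $a-b\ge1$, $b'=\gamma\rho^{-1-\gamma}$ and $|b''|/r\ge\gamma\rho^{-3-\gamma}$. So (5) gives

$$
\frac12E(T)+\frac\gamma2\int_0^T\!\!\int\ell\,dx\,dt\le4E(0)+C\epsilon\Big(E(0)+E(T)+\int_0^T\!\!\int\ell\,dx\,dt\Big).
$$

All terms are finite, by Hardy's inequality and the continuity of $E$. If $\epsilon$ is at most a small absolute multiple of $\gamma$, the last two terms can be absorbed on the left. Hence

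$$
\sup_{t\ge0}E(t)+\gamma\int_0^\infty\!\!\int\ell\,dx\,dt\le CE(0). \tag{11}
$$

**Second choice: $R=T\ge1$ and $a=b(\max(t,r))$.** Since $b$ is increasing, $b\le a\le1$. Since $b$ is concave,

$$
|a_t|+|\nabla a|=b'(\max(t,r))\le b'(r)\quad\text{a.e.}
$$

So (4) holds, and the spacetime integral on the left of (5) is nonnegative. Moreover,

$$
a(T,x)\ge b(T)=1-2^{-\gamma},\qquad a(t,x)\le\min\Big(1,\frac{t+r}T\Big).
$$

Now (5) and (11) give

$$
\begin{aligned}
\frac{1-2^{-\gamma}}6\int u(T,x)^6\,dx\le{}&2\int\min\Big(1,\frac rT\Big)e(0,x)\,dx+C\epsilon T^{-\gamma}E(0)\\
&+C\epsilon\int_0^\infty\!\!\int\min\Big(1,\frac{1+t+r}T\Big)\ell\,dx\,dt .
\end{aligned} \tag{12}
$$

The functions $e(0,\cdot)$ and $\ell$ are integrable and do not depend on $T$. By dominated convergence, the right side tends to $0$ as $T\to\infty$. This proves (i). ∎

## 4. Proof of part (ii)

We use the following linear result.

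**Strichartz estimate** (Metcalfe–Tataru [MT, Theorems 4 and 6, Remark 8]). *Let $g=m+h$ be a $C^2$ metric on $\mathbb R\times\mathbb R^3$ such that*

$$
\sup_{t,\ r\le1}\big(|h|+|\partial h|+|\partial^2h|\big)+\sum_{j\ge0}\ \sup_{t,\ 2^j\le r\le2^{j+1}}\big(|h|+r|\partial h|+r^2|\partial^2h|\big)
$$

*is sufficiently small. Let $I$ be an interval, $s\in I$ and $F\in L^1(I;L^2)$. For any data in $\dot H^1\times L^2$ at time $s$, the equation $Pv=F$ has a unique finite-energy solution on $I$, and*

$$
\|\partial v\|_{L^\infty(I;L^2)}+\|v\|_{L^4(I;L^{12})}\le S\big(\|\partial v(s)\|_{L^2}+\|F\|_{L^1(I;L^2)}\big), \tag{13}
$$

*with $S$ independent of $I$ and $s$.*

In [MT] this is stated for $I=\mathbb R$ and $s=0$. The form above follows by translating in time and extending $F$ by zero. To apply it, extend $h$ to negative times by the $C^2$ reflection

$$
h(-t,x)=6h(t,x)-8h(2t,x)+3h(3t,x),\qquad t>0.
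$$

By (H1) and (H2), the quantity required to be small is at most $C\epsilon/\gamma$.

**A global spacetime bound.** Hölder's inequality gives

$$
\|u^5\|_{L^1(I;L^2)}\le\|u\|_{L^\infty(I;L^6)}\|u\|_{L^4(I;L^{12})}^4 . \tag{14}
$$

Let $A=1+S\sup_t\|\partial u(t)\|_{L^2}$, which is finite by (11). By part (i), we can choose $T_0$ so that $\theta=\sup_{t\ge T_0}\|u(t)\|_{L^6}$ satisfies $S\theta(2A)^4<A$.

Put $Y(T)=\|u\|_{L^4([T_0,T];L^{12})}$. This is finite by (13), because $u^5\in L^1([T_0,T];L^2)$. Hence $Y$ is continuous, with $Y(T_0)=0$. By (13) and (14),

$$
Y(T)\le A+S\theta\,Y(T)^4 .
$$

So $Y$ never takes the value $2A$, and therefore $Y(T)<2A$ for all $T\ge T_0$. By (14), $u^5\in L^1([0,\infty);L^2)$, which means $u\in L^5([0,\infty);L^{10})$.

**The linear wave.** Let $\eta(s)=\|u^5\|_{L^1([s,\infty);L^2)}$, so that $\eta(s)\to0$. Let $v^s$ solve $Pv^s=0$ on $[0,\infty)$, with the same Cauchy data as $u$ at time $s$. For $s'>s$, apply (13) first to $v^{s'}-v^s$ from time $s'$, and then to $u-v^s$ from time $s$:

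$$
\|\partial(v^{s'}-v^s)\|_{L^\infty([0,\infty);L^2)}\le S\|\partial(u-v^s)(s')\|_{L^2}\le S^2\eta(s).
$$

Thus, as $s\to\infty$, $v^s$ converges in the energy norm, uniformly in time, to a finite-energy solution $v$ of $Pv=0$. Letting $s'\to\infty$ gives

$$
\|\partial(u-v)(s)\|_{L^2}=\|\partial(v^s-v)(s)\|_{L^2}\le S^2\eta(s)\longrightarrow0 .
$$

This proves (ii). ∎

**Remark (the geometric wave operator).** As in [LT], the result also holds for $\Box_gu=u^5$. This equation is $\partial_\alpha(\kappa g^{\alpha\beta}\partial_\beta u)=\kappa u^5$, where $\kappa$ is the volume density of the metric. Both $\kappa g-m$ and $\kappa-1$ obey the bounds assumed for $h$, with $C\epsilon$ in place of $\epsilon$. Replace $g$, $u^5$ and $u^6$ by $\kappa g$, $\kappa u^5$ and $\kappa u^6$ throughout. The only new term is $\frac16(X^\mu\partial_\mu\kappa)u^6$ in $K$. It is bounded by $C\epsilon a\ell$, so (9) still holds and the rest of the proof goes through.
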